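\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\s}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Class Groups over Cyclotomic Fields and a Curve of Genus Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

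\section{Introduction and Main Results}

The {\em $n$-rank} $\rk_n A$ of a finite abelian group $A$ is the largest $r$ for which $A$ contains $(\Z/n\Z)^r$. For a quadratic extension $L/K$ of number fields, write $\Cl(L/K)$ for the kernel of the norm $\Cl(L)\to\Cl(K)$. It is conjectured that, for fixed $K$ and $n>1$, the $n$-rank of the class group is unbounded as $L$ varies \cite[Conjecture 1.2]{BG}. Nagell \cite{Nagell} found infinitely many imaginary quadratic fields of $n$-rank at least $1$, and Yamamoto \cite{Yamamoto} raised this to $2$. For $n=3$ and $n=5$, larger ranks are reached in \cite{LYW} and \cite{Mestre}. When $p$ is an odd prime and $K$ contains the $p$-th roots of unity, Bilu and Gillibert \cite[Theorem 1.7]{BG} obtain infinitely many $L$ with $\rk_p\Cl(L/K)\geq 3$. Our main result replaces $3$ by $8$, for every modulus, at the price of a few more roots of unity in the base field.

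\begin{thm}\label{th:1}
Let $n>1$ be an integer and let $K$ be a number field containing $\Q(\zeta_{24n})$. Then $K$ has infinitely many quadratic extensions $L$ with
\[\rk_n\Cl(L/K)\geq 8.\]
The same holds for any number field $K\supset\Q(\zeta_{12n})$ over which the elliptic curve $y^2=x^3+1$ has positive rank.
\end{thm}

The basic case is $K=\Q(\zeta_{24p})$ with $n=p\geq 5$ prime. There the Galois closure of $L$ over $\Q$ has degree prime to $p$, so the classes do not come from genus theory.

The theorem rests on a family of curves with many torsion line bundles. In the following statement the ground field does not depend on the order of the torsion.

\begin{thm}\label{th:2}
For every integer $m\geq 1$ there is a smooth projective curve $X$ over $\Q$, which is a double cover of the cubic $v^3-u^3=2$, such that
\[(\Z/m\Z)^8\subset \mathrm{Jac}(X)\big(\Q(\zeta_{12})\big).\]
\end{thm}

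For comparison, the bound $2$ over $\Q$ corresponds to a subgroup $(\Z/m\Z)^2$ in the Jacobian of the hyperelliptic curve $y^2=(x^m-1)(x^m-c^2)$, see \cite{GL,KL}.

Theorem \ref{th:2} also has a consequence over a single base field, valid for all odd primes. Let $G_p(L)$ be the Galois group of the maximal pro-$p$ extension of $L$ unramified outside $p$.

\begin{cor}\label{co:1}
For every odd prime $p$, the field $\Q(\zeta_{24})$ has infinitely many quadratic extensions $L$ such that every presentation of the pro-$p$ group $G_p(L)$ has at least $8$ relations.
\end{cor}

These results fall short of the conjecture, which we do not prove for any pair $(K,n)$. They also give no new bound for quadratic fields over $\Q$. The method needs infinitely many points on $y^2=x^3+1$, and this curve has rank zero over $\Q$.

We now describe the proofs. Let $E$ be the elliptic curve $y^2=x^3+1$. Two morphisms $f,g$ from a curve to $E$ determine a line bundle $\pair{f}{g}$ on the curve, by pulling back the Poincar\'e bundle, and this line bundle is additive in $f$ and in $g$. It is the geometric form of the class pairing of Mazur and Tate \cite{MT}. We apply it to the curve of genus $7$
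\[C:\quad z^2=u^3+1=v^3-1.\]
This curve carries a map $P:C\to E$ which is even in $z$, and a lattice $\Lambda\simeq\Z^8$ of maps $Q:C\to E$ which are odd in $z$. The special feature of $C$ is that $6\pair{P}{Q}=0$ for all $Q\in\Lambda$. Line bundles on an abelian variety which become trivial on a curve are also the input of quadratic Chabauty \cite{BD,EL}. Here they are used to produce torsion. On the \'etale cover of $C$ where $P=NP'$, all the bundles $\pair{P'}{Q}$ have finite order, and this cover still has degree two over an elliptic curve.

To see that these bundles are independent, we compute how the covering group moves them: the displacement is an explicit torsion class. The device of detecting a class through such a displacement is familiar from the nontriviality of Heegner points, as in Satg\'e \cite{Satge} and Cai, Shu and Tian \cite[\S2]{CST}. This gives Theorem \ref{th:2}. The passage from torsion line bundles to class groups follows Mestre \cite{Mestre}, Gillibert and Levin \cite{GL}, and Bilu and Gillibert \cite{BG}. Our base curve is elliptic, so Faltings' theorem takes the place of Hilbert's irreducibility theorem.

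\section{Independence of Torsion Line Bundles}

Put $k=\Q(\zeta_{12})=\Q(i,\omega)$, where $i^2=-1$ and $\omega$ is a primitive cube root of unity. All curves are smooth, projective and geometrically connected. We write Picard groups additively. The ring $\Z[\omega]$ acts on $E$ by $[\omega](x,y)=(\omega x,y)$.

Let $\Theta\in\Pic(E)$ be the class of the origin $O$. For a curve $X$ and morphisms $f,g:X\to E$, put
\[\pair{f}{g}=(f+g)^*\Theta-f^*\Theta-g^*\Theta\in\Pic(X).\]
By the theorem of the cube \cite[\S6]{Mumford}, this symbol is additive in each variable. It commutes with pull-back along morphisms of curves. Since $\Theta$ is fixed by $[-1]$ and by $[\omega]$, we have
\begin{equation}\label{eq:rules}
\pair{[\omega]f}{[\omega]g}=\pair{f}{g},\qquad (f-g)^*\Theta-(f+g)^*\Theta=-2\pair{f}{g}.
\end{equation}
Let $\widehat g:E\to\mathrm{Jac}(X)$ be the homomorphism $a\mapsto g^*((a)-(O))$. The map $g\mapsto\widehat g$ is additive, and $\widehat g=0$ only if $g$ is constant. Regarding a point $a$ of $E$ as a constant morphism, we have
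\begin{equation}\label{eq:const}
\pair{a}{g}=g^*((-a)-(O))=-\widehat g(a).
\end{equation}

Let $B$ be the plane cubic $v^3-u^3=2$, with the point $(1:1:0)$ at infinity as its origin. The function $u^3+1$ on $B$ has nine simple zeros, and a triple pole at each of the three points at infinity. As $(uv)^3+1=(u^3+1)^2$, the formula
\[\psi(u,v)=(uv,\,u^3+1)\]
defines an isogeny $\psi:B\to E$ of degree $3$ over $\Q$.

Let $\pi:C\to B$ be the double cover $z^2=u^3+1$, with involution $\sigma:z\mapsto -z$. It has twelve branch points, among them the origin of $B$, so $C$ has genus $7$. The affine curve $z^2=u^3+1=v^3-1$ is smooth, since no two of $u,v,z$ vanish together. The points of $C$ not fixed by $\sigma$ are exactly its affine points with $z\neq0$. Define morphisms $C\to E$ over $k$ by
\[P=\psi\circ\pi=(uv,z^2),\]
\[Q_1=(u,z),\qquad Q_2=(-v,iz),\qquad Q_3=\Big(-\frac{u^2}{v^2},\frac{2z}{v^3}\Big),\qquad Q_4=\Big(-\frac{v^2}{u^2},-\frac{2iz}{u^3}\Big).\]
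The last two land in $E$ because $v^6-u^6=4z^2$. Clearly $P\circ\sigma=P$ and $Q_j\circ\sigma=-Q_j$. Put
\[\Lambda=\Z[\omega]Q_1+\Z[\omega]Q_2+\Z[\omega]Q_3+\Z[\omega]Q_4.\]

We shall use three further automorphisms of $C$:
\[\alpha(u,v,z)=(\omega u,v,z),\qquad \beta(u,v,z)=(u,\omega v,z),\qquad \iota(u,v,z)=(-v,-u,iz).\]
Composition with $\alpha$ or $\beta$ multiplies each of the five maps by the element of $\Z[\omega]$ shown below:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 & P & Q_1 & Q_2 & Q_3 & Q_4\\ \hline
\alpha & \omega & \omega & 1 & \omega^2 & \omega\\
\beta & \omega & 1 & \omega & \omega & \omega^2
\end{array}
\end{equation}
Moreover $P\circ\iota=-P$, $Q_1\circ\iota=Q_2$ and $Q_3\circ\iota=Q_4$.

\begin{lem}\label{le:rank}
The group $\Lambda$ is free of rank $8$ over $\Z$, and $Q\mapsto\widehat Q$ is injective on $\Lambda$.
\end{lem}
\begin{proof}
Let $\eta_j=Q_j^*(dx/y)$. These differentials are nonzero. By \eqref{eq:table} they are eigenvectors for four distinct characters of the group generated by $\alpha$ and $\beta$, so they are linearly independent over $k$. The map $\sum[a_j]Q_j$ pulls $dx/y$ back to $\sum a_j\eta_j$. It is therefore non-constant unless all $a_j\in\Z[\omega]$ are zero.
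\end{proof}

\begin{prop}\label{pr:torsion}
For every $Q\in\Lambda$, we have $6\pair{P}{Q}=0$ in $\Pic(C_k)$.
\end{prop}
\begin{proof}
As $\Pic(C_k)$ injects into $\Pic(C_{\bar k})$, we may work over $\bar k$. We first treat $Q=Q_1$ and $Q=Q_3$.

The map $P-Q$ is non-constant. Indeed, otherwise $P+Q=(P-Q)\circ\sigma$ would be constant too, and so would $2P$. Let $W_Q$ be the part of the divisor $(P-Q)^*(O)$ supported away from the fixed points of $\sigma$. The fixed points have the same multiplicities in $(P-Q)^*(O)$ and in $(P+Q)^*(O)$. By \eqref{eq:rules}, it follows that
\begin{equation}\label{eq:W}
-2\pair{P}{Q}=[W_Q-\sigma^*W_Q].
\end{equation}
If $c$ is not fixed by $\sigma$, then $P(c)$ is an affine point of $E$ with $y\neq0$, and the coordinate $x$ is \'etale at $P(c)$. Thus $c$ occurs in $W_Q$ exactly when $P(c)=Q(c)$, and its multiplicity is then $\ord_c(x\circ P-x\circ Q)$.

Let $T=(0,1)$, a point of order $3$ on $E$. The morphism $Q_1$ has degree $3$, and it is \'etale at the affine points with $v\neq0$.

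Take $Q=Q_1$. The equality $P=Q_1$ with $z\neq 0$ forces $z=1$, hence $u=0$ and $v^3=2$. At each of these three points $u$ is a uniformizer, and $x\circ P-x\circ Q_1=u(v-1)$ has a simple zero. So
\[W_{Q_1}=Q_1^*(T).\]

Take $Q=Q_3$. The points with $v=0$ are sent to $O$ by $Q_3$ and do not contribute. At the other points with $z\neq0$, the equality $P=Q_3$ reads
\[z(z^2+1)=2,\qquad u(v^3+u)=0.\]
The first equation is $(z-1)(z^2+z+2)=0$, and $x\circ P-x\circ Q_3=u(v^3+u)/v^2$. The root $z=1$ gives the three points of $Q_1^*(T)$ again, each with multiplicity one. If $z^2+z+2=0$, then $u\neq0$, and the second equation becomes $u=-z^2-1=z+1$. The identity
\[(y+1)^3+1-y^2=(y+1)(y^2+y+2)\]
shows that the line $x=y+1$ meets $E$ in $-T$ and in two further points $S,S'$. The solutions in question are precisely the six points of $Q_1^{-1}\{S,S'\}$. At these points $uv\neq0$, so $z$ is a local coordinate, and $u^2-u+2=0$. Hence
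\[\frac{d(v^3+u)}{dz}=2z+\frac{2z}{3u^2}=\frac{2z(3u-5)}{3u^2}\neq0.\]
All multiplicities are therefore one, and
\[W_{Q_3}=Q_1^*\big((T)+(S)+(S')\big),\qquad\text{where } S+S'=T\text{ in }E.\]

In both cases $W_Q=Q_1^*\Delta$ for a divisor $\Delta$ on $E$ whose sum is a multiple of $T$. Thus $W_Q-\sigma^*W_Q$ is the pull-back of $\Delta-[-1]^*\Delta$, whose class is killed by $3$. By \eqref{eq:W}, the assertion holds for $Q_1$ and $Q_3$.

By \eqref{eq:rules} and \eqref{eq:table},
\[\beta^*\pair{P}{Q_1}=\pair{P}{[\omega^2]Q_1},\qquad \alpha^*\pair{P}{Q_3}=\pair{P}{[\omega]Q_3}.\]
Additivity now gives the assertion on $\Z[\omega]Q_1+\Z[\omega]Q_3$. The relation $\iota^*\pair{P}{Q}=-\pair{P}{Q\circ\iota}$ carries it over to $\Z[\omega]Q_2+\Z[\omega]Q_4$.
\end{proof}

For $N\geq1$, form the fibre product
\[C_N=\{(c,R)\in C\times B\ :\ \pi(c)=[N]R\},\]
with projections $\rho:C_N\to C$ and $\pi_N:C_N\to B$. Since $[N]$ is \'etale, $\pi_N$ is a double cover with $12N^2$ branch points, one of which is the origin. In particular $C_N$ is geometrically connected, of genus $6N^2+1$, and it is defined over $\Q$. We again write $\sigma$ for its involution $(c,R)\mapsto(\sigma c,R)$. Over $\bar k$, a point $t\in B[N]$ acts on $C_N$ by $(c,R)\mapsto(c,R+t)$, and this action preserves $\rho$.

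Put $P'=\psi\circ\pi_N$, so that $NP'=P\circ\rho$. Consider the homomorphism
\[\lambda_N:\Lambda\longrightarrow\Pic(C_{N,k}),\qquad Q\longmapsto\pair{P'}{Q\circ\rho}.\]
Let $e$ be the index of $\widehat\Lambda=\{\widehat Q:Q\in\Lambda\}$ in its saturation inside $\Hom_{\bar k}(E,\mathrm{Jac}(C))$. The latter group is finitely generated and free, so $e$ is finite. It does not depend on $N$.

\begin{prop}\label{pr:indep}
\begin{itemize}
\item[a.] The image of $\lambda_N$ is killed by $6N$, and $\sigma$ acts on it as $-1$.
\item[b.] If $N=6em$, then the kernel of $\lambda_N$ is contained in $m\Lambda$.
\end{itemize}
\end{prop}
\begin{proof}
We have $N\lambda_N(Q)=\rho^*\pair{P}{Q}$, and this is killed by $6$ by Proposition \ref{pr:torsion}. Since $P'$ is even and $Q\circ\rho$ is odd under $\sigma$, we also have $\sigma^*\lambda_N(Q)=-\lambda_N(Q)$. This proves (a).

For (b) we work over $\bar k$. If $t\in B[N]$, then $P'\circ t=P'+\psi(t)$. By \eqref{eq:const},
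\[t^*\lambda_N(Q)-\lambda_N(Q)=\pair{\psi(t)}{Q\circ\rho}=-\rho^*\widehat Q(\psi(t)).\]
Suppose that $\lambda_N(Q)=0$. Then, for each $t$, the degree zero line bundle $\mathcal M=\widehat Q(\psi(t))$ on $C$ becomes trivial on $C_N$. It therefore admits a nonzero map to
\[\rho_*\cO_{C_N}=\pi^*[N]_*\cO_B=\bigoplus_{\mathcal T\in\Pic^0(B)[N]}\pi^*\mathcal T.\]
All the summands have degree zero, so $\mathcal M\simeq\pi^*\mathcal T$ for some $\mathcal T$. Hence $\mathcal M$ is fixed by $\sigma$. But $Q\circ\sigma=-Q$, so $\sigma$ acts as $-1$ on the image of $\widehat Q$. It follows that
\[2\widehat Q(\psi(t))=0\qquad\text{for all }t\in B[N].\]
The dual isogeny shows that $\psi(B[N])\supset 3E[N]$. Thus $6\widehat Q$ kills $E[N]$, and $6\widehat Q=N\varphi$ for some homomorphism $\varphi:E\to\mathrm{Jac}(C)$. By the definition of $e$, there is $Q'\in\Lambda$ with $e\varphi=\widehat{Q'}$. Lemma \ref{le:rank} gives $6eQ=NQ'$, that is, $Q=mQ'$.
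\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Take $X=C_N$ with $N=6em$. By Proposition \ref{pr:indep}, the image of $\lambda_N$ is a finite subgroup of $\Pic(X_k)$ which has $\Lambda/m\Lambda\simeq(\Z/m\Z)^8$ as a quotient. Every quotient of a finite abelian group is isomorphic to one of its subgroups, and the theorem follows.
\end{proof}

The proof gives two more facts that are needed below. The cover $X\to B$ is branched at the origin, and its involution acts as $-1$ on the subgroup $(\Z/m\Z)^8$.

\section{Specialization over an Elliptic Curve}

In this section we turn torsion line bundles into unramified extensions. The setting is the following. Let $K$ be a number field, and let $B$ be any elliptic curve over $K$ with $B(K)$ infinite. Let $X\to B$ be a double cover over $K$, branched at the origin, with involution $\sigma$. Let $c_0\in X(K)$ be the point above the origin. Assume that $\Pic(X)$ has a subgroup isomorphic to $(\Z/m\Z)^r$ on which $\sigma$ acts as $-1$.

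Represent a basis of this subgroup by $K$-rational divisors $D_1,\dots,D_r$ whose supports avoid $c_0$. Choose $f_j,h_j\in K(X)$ such that
\[\dv(f_j)=mD_j,\qquad \dv(h_j)=D_j+\sigma^*D_j,\qquad f_j(c_0)=h_j(c_0)=1.\]
Comparing divisors and values at $c_0$, we find
\begin{equation}\label{eq:norm}
f_j\cdot\sigma^*f_j=h_j^m.
\end{equation}
We discard the finitely many points of $B(K)$ that are branch points or lie below the support of some $D_j$. For each remaining $R\in B(K)$, choose a point $c_R\in X(\bar K)$ above $R$, and put
\[L_R=K(c_R),\qquad a_j(R)=f_j(c_R)\in L_R^\times.\]

\s{\bf Local Theory.}
Ramification is controlled by keeping $R$ close to the origin at finitely many places.

\begin{lem}\label{le:local}
There is a subgroup $U$ of finite index in $B(K)$ such that, for every $R\in U$ which has not been discarded and for every $j$:
\begin{enumerate}
\item $\ord_w a_j(R)\equiv0\pmod m$ at each finite place $w$ of $L_R$;
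\item $a_j(R)$ is an $m$-th power in the completion of $L_R$ at each $w\mid m$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a finite set $\Sigma$ of finite places of $K$, containing those above $m$, with two properties. The curve $X$ has a smooth projective model $\mathcal X$ over the $\Sigma$-integers, and the divisor of each $f_j$ on $\mathcal X$ is $m$ times the closure of $D_j$. The point $c_R$ extends to a point of $\mathcal X$ with values in the $\Sigma$-integers of $L_R$. Pulling back the divisor of $f_j$ gives (1) at the places not above $\Sigma$.

Let $\mathfrak p\in\Sigma$. The function $f_j-1$ vanishes at $c_0$, which is the only point above the origin. Its trace and its norm to $K(B)$ therefore vanish at the origin. Their values at $R$ tend to zero as $R$ tends to the origin in $B(K_{\mathfrak p})$. Since $a_j(R)-1$ is a root of the quadratic polynomial with this trace and norm, it tends to zero at every $w\mid\mathfrak p$. Hence there is an open subgroup $U_{\mathfrak p}\subset B(K_{\mathfrak p})$ such that, for $R\in U_{\mathfrak p}$, the binomial series for $a_j(R)^{1/m}$ converges at every $w\mid\mathfrak p$ and for every $j$. This gives (2), and also (1) above $\Sigma$. Each $B(K_{\mathfrak p})$ is compact, so the points of $B(K)$ lying in all the $U_{\mathfrak p}$ form a subgroup of finite index.
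\end{proof}

\s{\bf Global Theory.}
Put $K'=K(\zeta_m)$ and $G=\mu_m^r$, written multiplicatively. Let $G^2$ and $G^4$ be its subgroups of squares and of fourth powers. For $R$ as above, put
\[L'_R=L_RK',\qquad M_R=L_R'\big(a_1(R)^{1/m},\dots,a_r(R)^{1/m}\big).\]
Kummer theory identifies $\Gal(M_R/L'_R)$ with a subgroup of $G$.

\begin{prop}\label{pr:global}
For all but finitely many $R\in B(K)$, the following hold:
\begin{enumerate}
\item $[L_R:K]=[L'_R:K']=2$;
\item $M_R/K'$ is Galois, and the nontrivial element of $\Gal(L'_R/K')$ acts on $\Gal(M_R/L'_R)$ by inversion;
\item $\Gal(M_R/L'_R)\supset G^2$.
\end{enumerate}
Moreover, a given field occurs as $L_R$ for only finitely many $R$.
\end{prop}
\begin{proof}
The classes of the $D_j$ remain independent of order $m$ over $\bar K$. Hence the $f_j$ generate a subgroup $(\Z/m\Z)^r$ of $\bar K(X)^\times/\bar K(X)^{\times m}$. So $K'(X)(f_1^{1/m},\dots,f_r^{1/m})$ is the function field of a geometrically connected curve $Y$ over $K'$. The cover $Y\to X_{K'}$ is Galois with group $G$, and it is \'etale because $m$ divides each $\dv(f_j)$. By \eqref{eq:norm}, the cover $Y\to B_{K'}$ is also Galois. Its group $\Gamma$ contains $G$ with index two, and every element of $\Gamma\setminus G$ acts on $G$ by inversion.

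Let $\Gamma_0$ be the normal subgroup of $\Gamma$ generated by the inertia groups of all geometric points of $Y$. The inertia group of a point above $c_0$ contains an element $s\notin G$. Then $\Gamma_0$ contains $s$, and it contains $gsg^{-1}s^{-1}=g^2$ for every $g\in G$.

Let $H$ be a subgroup of $\Gamma$ which does not contain $\Gamma_0$. Some inertia group is not contained in $H$, so $Y/H\to B_{K'}$ is ramified. By the Riemann--Hurwitz formula, $Y/H$ has genus at least two. Faltings' theorem \cite{Faltings} says that such a curve has finitely many points over any number field. We exclude the finitely many $R$ which lie below a $K'$-point of one of these curves $Y/H$.

For any other $R$, let $H_R\subset\Gamma$ be the decomposition group of a point of $Y$ above $c_R$. The residue field of this point is $M_R$. Since $R$ is not a branch point, $M_R/K'$ is Galois, with
\[\Gal(M_R/K')=H_R,\qquad \Gal(M_R/L'_R)=H_R\cap G.\]
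The curve $Y/H_R$ has a $K'$-point above $R$. Therefore $H_R\supset\Gamma_0$, and this gives (1), (2) and (3).

Finally, $X$ has genus at least two, so it has finitely many points over any one number field. This proves the last assertion.
\end{proof}

\s{\bf Proofs of the Main Results.}
We return to the cubic $B:v^3-u^3=2$, which is isogenous to $E$ over $\Q$.

\begin{lem}\label{le:mw}
The groups $E(\Q(\sqrt2))$ and $B(\Q(\sqrt2))$ are infinite.
\end{lem}
\begin{proof}
Over $\Q(\sqrt2)$, the curve $E$ is isomorphic to $y^2=x^3+8$. Twice the point $(2,4)$ on this curve has $x$-coordinate $-7/4$. By the Nagell--Lutz theorem, the point has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Since $\sqrt2\in\Q(\zeta_{24})$, Lemma \ref{le:mw} reduces the first assertion to the second. So let $K\supset\Q(\zeta_{12n})$ with $B(K)$ infinite. Take $m=4n$, so that $K'=K$. We apply the results above, with $r=8$, to the curve $X$ constructed in the proof of Theorem \ref{th:2}. There are infinitely many $R$ for which both Lemma \ref{le:local} and Proposition \ref{pr:global} apply, and they give infinitely many quadratic extensions $L=L_R$ of $K$.

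Fix one of them and write $M=M_R$. By Lemma \ref{le:local}, the Kummer extension $M/L$ is unramified at the finite places prime to $m$, and the places above $m$ split completely in it. The field $L$ has no real place. Hence the Artin map is a surjection
\[\Cl(L)\longrightarrow\Gal(M/L),\]
and it is equivariant for the nontrivial automorphism $\tau$ of $L/K$. As $\tau$ acts on the target by inversion, the image of $\Cl(L)^{1-\tau}$ is the group of squares in $\Gal(M/L)$. This image contains $G^4\simeq(\Z/n\Z)^8$. Now $\Cl(L)^{1-\tau}\subset\Cl(L/K)$, so $(\Z/n\Z)^8$ is a subquotient of the finite abelian group $\Cl(L/K)$. It is therefore isomorphic to a subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:1}]
For a number field $L$, put
\[V_p(L)=\big\{a\in L^\times:\ p\mid\ord_wa\text{ for all finite }w,\ a\in L_w^{\times p}\text{ for all }w\mid p\big\}\big/L^{\times p}.\]
The minimal number of relations of $G_p(L)$ is given by Shafarevich's formula \cite[Chapter X, \S7]{NSW}:
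\[\dim H^2(G_p(L),\F_p)=\dim V_p(L)+\sum_{w\mid p}\delta(L_w)-\delta(L).\]
Here $\delta(F)$ is $1$ if the field $F$ contains $\mu_p$, and is $0$ otherwise. The right side is at least $\dim V_p(L)$.

Take $K=\Q(\zeta_{24})$, $m=p$ and $r=8$, with $X$ as in the proof of Theorem \ref{th:2}. As before, Lemma \ref{le:local} and Proposition \ref{pr:global} apply simultaneously for infinitely many quadratic extensions $L=L_R$. By the lemma, the eight elements $a_j(R)$ define classes in $V_p(L)$. Since $p$ is odd we have $G^2=G$, so the proposition gives $[M_R:L'_R]=p^8$. The eight classes are therefore linearly independent, and $\dim V_p(L)\geq8$.
\end{proof}

\end{document}
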